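# The Calabi conjecture for Kähler metrics of Poincaré type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a simple normal crossings divisor in a compact Kähler manifold $X$. We prove that every Kähler class contains a unique complete metric with cusp singularities along $D$ and prescribed volume form, provided the density of that form satisfies a Dini condition across $D$. Smooth densities qualify. We assume neither positivity of $K_X+D$ nor the existence of an approximate solution at infinity. The Dini condition is unnecessary when $D$ is smooth. It cannot be dropped when $D$ has a crossing, even for densities tending to $1$. At a crossing, the potential is governed by a Hamilton–Jacobi equation and is in general asymptotic to none of the usual $\log\log$ models.

## Introduction

By Yau's theorem [Y], each Kähler class on a compact manifold contains exactly one metric with a given volume form of the right mass. The analogous statement is known for metrics with cone singularities along a normal crossings divisor [CGP, GP]. This article proves it for cusp singularities.

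Let $(X,\omega_0)$ be a compact Kähler manifold of dimension $n$, let $\Omega=[\omega_0]$, and let $D=\sum_{j=1}^N D_j$ have simple normal crossings. Each $D_j=\{\sigma_j=0\}$ is smooth, but need not be connected. Choose Hermitian metrics on the line bundles $[D_j]$ and set
$$\rho_j=-\log|\sigma_j|^2,\qquad t_j=\log\rho_j,\qquad \theta_j=i\partial\bar\partial\rho_j,\qquad \gamma_j=i\partial t_j\wedge\bar\partial t_j .$$
The forms $\theta_j$ extend smoothly to $X$. We rescale the Hermitian metrics so that $t_j\ge1$ and $\pm\theta_j/\rho_j\le\omega_0/8N$. The model metric on $X\setminus D$ is
$$\omega=\omega_0-i\partial\bar\partial\sum_j t_j .$$
We write $\omega_u=\omega_0+i\partial\bar\partial u$. We denote by $C_b^\infty$ the space of functions on $X\setminus D$ that are bounded together with all their covariant derivatives for $\omega$.

**Definition** (Auvray [A]). A Kähler metric $\omega_u$ on $X\setminus D$ is *of Poincaré type in the class $\Omega$*, written $\omega_u\in\mathcal{PM}_\Omega$, if it is uniformly equivalent to $\omega$, if $u=O(\sum t_j)$, and if all covariant derivatives of $u$ of positive order are bounded.

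Such a metric is complete, with total mass $\Omega^n$.

**Definition.** A volume form $\mu=e^f\omega^n$ is *of Poincaré type* if $f\in C_b^\infty$. It is *tame along $D_j$* if there is a nonincreasing integrable function $E$ on $[0,\infty)$ such that
$$\Big|\rho_j\,z_j\frac{\partial f}{\partial z_j}\Big|\le E(t_j)$$
in each member of a finite cover of $D_j$ by polydiscs in which $D$ is a union of coordinate hyperplanes and $D_j=\{z_j=0\}$.

The basic examples are the forms *with smooth density*,
$$\mu=\frac{e^{g}\,\omega_0^n}{\prod_j|\sigma_j|^2\rho_j^2},\qquad g\in C^\infty(X).$$
They are tame along every $D_j$ (§1.1). Our main result is the following.

**Theorem 1.** *Let $\mu$ be a volume form of Poincaré type and of mass $\Omega^n$. Assume that $\mu$ is tame along each $D_j$ that meets another component of $D$. Then there is a unique $\varpi\in\mathcal{PM}_\Omega$ with $\varpi^n=\mu$.*

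**Corollary 2.**

(a) *For every smooth closed real $(1,1)$-form $\theta\in-2\pi c_1(K_X+D)$, there is a unique $\varpi\in\mathcal{PM}_\Omega$ with Ricci form $\theta+2\,i\partial\bar\partial\sum t_j$.*

(b) *Let $n=2$, and let $\chi=\chi_0-i\partial\bar\partial\sum b_jt_j$ be a metric of Poincaré type, with $\chi_0$ Kähler on $X$ and $b_j>0$. Put $c=2\,\Omega\cdot[\chi_0]/\Omega^2$. If $c\,\Omega-[\chi_0]$ is a Kähler class, then the $J$-equation $2\chi\wedge\varpi=c\,\varpi^2$ has a solution $\varpi\in\mathcal{PM}_\Omega$.*

Some condition at the crossings is necessary.

**Theorem 3.** *The map $\varpi\mapsto\varpi^n$ is a bijection from $\mathcal{PM}_\Omega$ onto the Poincaré type volume forms of mass $\Omega^n$ if and only if $D$ is smooth. If $D$ has a crossing, the image misses a form $e^f\omega^n$ of mass $\Omega^n$ for which $f$ and all its derivatives tend to $0$ at infinity.*

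Let us compare with earlier work. If the right-hand side of the equation carries a factor $e^{u}$, as in the Kähler–Einstein problem, the maximum principle bounds the difference between the solution and the model. Existence then goes back to Cheng–Yau, Kobayashi and Tian–Yau [CY, K, TY].

Without this factor, Auvray [A, Theorem 3.2] solved $\varpi^n=e^f(\omega')^n$ when $\omega'$ is of Poincaré type and $f$ decays exponentially in $\sum t_j$. Zou [Zo] weakened the regularity required of $f$. These results need a metric $\omega'$ that already solves the equation at infinity. The recent criteria of Chen–Xu [CX] for the $J$-equation and of Zhang [Zh] for Hessian quotient equations contain a hypothesis of the same kind. Di Nezza and Lu [DL] treat general densities. They obtain smoothness off $D$ and bounds on the potential, but not equivalence with $\omega$.

Our last theorem shows why the hypothesis at infinity is hard to remove. A *stratum* is a connected component $Y$ of $D_I=\bigcap_{i\in I}D_i$, including $Y=X$ for $I=\emptyset$. Let $d=\dim Y$, and let $\mu$ have smooth density. Near a point of $Y$ lying on no other component of $D$,
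$$\mu=\frac{n!}{d!}\,(1+o(1))\bigwedge_{i\in I}\gamma_i\wedge\mu_Y,$$
where $\mu_Y$ has smooth density for the pair formed by $Y$ and the traces of the other components. Put $m_Y=\int_Y\mu_Y\big/\int_Y\omega_0^d$.

**Theorem 4.** *Let $\mu$ have smooth density and mass $\Omega^n$, and let $\omega_\varphi$ be the solution given by Theorem 1. For $s\in[0,\infty)^I$, let $z_R$ be points in coordinate polydiscs meeting $Y$, with $t_i(z_R)=Rs_i+O(1)$ for $i\in I$ and $t_l(z_R)=O(1)$ for $l\notin I$. Then*
$$h_Y(s)=-\lim_{R\to\infty}\varphi(z_R)/R$$
*exists. The $h_Y$ are the unique Lipschitz functions with partial derivatives bounded below by a positive constant that solve, in the viscosity sense,*
$$\prod_{i\in I}\frac{\partial h_Y}{\partial s_i}=m_Y\ \text{ on }(0,\infty)^I,\qquad h_Y|_{s_i=0}=h_{Y'},\qquad h_X=0 .$$
*Here $Y'$ is the component of $D_{I\setminus i}$ containing $Y$.*

For example, let $D_1$ and $D_2$ be connected, let $Y$ be a component of $D_1\cap D_2$, and put $a_i=m_{D_i}$. Then
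$$h_Y(s)=\begin{cases}\max\big(a_1s_1+\frac{m_Y}{a_1}s_2,\ \frac{m_Y}{a_2}s_1+a_2s_2\big)&\text{if }a_1a_2\ge m_Y,\\[4pt] \min_{a_1\le p\le m_Y/a_2}\big(ps_1+\frac{m_Y}{p}s_2\big)&\text{if }a_1a_2\le m_Y.\end{cases}$$
This is linear only when $a_1a_2=m_Y$. In all other cases $\varphi$ stays at unbounded distance from every model $-\sum A_jt_j$, so no $C^0$ estimate relative to such a model can hold.

We therefore estimate a different quantity: the largest oscillation $S$ of the potential on a unit ball. The proof shows that $S\le o(S)$. Along the strata, the oscillation is $O(\log S)$. Across the divisor, we compare the potential with its translate in $t_j$, which nearly solves the same equation.

Several classical ideas enter: doubling of variables [CIL], the sliding method [BN], Richberg's patching [R], Błocki's use of the Alexandrov–Bakelman–Pucci argument [B], and Evans's perturbed test functions [E]. The nested construction behind Theorem 3 is in the spirit of X.-J. Wang's counterexamples [W].

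The article is organized as follows. Part 1 fixes the geometry near $D$ and introduces the perturbed equation. Part 2 collects estimates with explicit dependence on $S$. Parts 3 and 4 bound the oscillation along and across the strata, and prove Theorem 1 and Corollary 2. Theorems 3 and 4 are proved in parts 5 and 6.

We do not solve the existence problem for Poincaré type metrics of constant scalar curvature at normal crossings, raised in [A]. Proposition 5.2 identifies one obstacle: the Chen–Cheng estimate fails there.

## 1. The geometry near the divisor

### 1.1. Polydiscs

Fix finitely many coordinate charts $\{|z_a|<1\}$ in which $D$ is a union of coordinate hyperplanes. If $D_j$ meets a chart, we call its defining coordinate $z_j$. Then $\rho_j=-\log|z_j|^2+g_j$ with $g_j$ smooth. Let $V_\alpha\subset U_\alpha$ be the closed polydiscs of radii $1/8$ and $1/4$, and assume that the interiors of the $V_\alpha$ cover $X$. Let $\phi_\alpha$ be a smooth potential of $\omega_0$ in the chart.

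We use the frame $e_j=\rho_jz_j\,\partial/\partial z_j$ for the coordinates defining $D$, and $e_a=\partial/\partial z_a$ for the others. In this frame $\omega$ is uniformly equivalent to the identity matrix, and
$$e_jt_j=-1+O(|z_j|),\qquad e_at_j=O(1/\rho_j)\quad(a\ne j).$$

The metric $\omega$ has bounded geometry in quasi-coordinates [A, §1]. This means that each point is the centre of a holomorphically immersed unit ball on which $\omega$ is uniformly equivalent to the Euclidean metric, with bounded derivatives.

For a smooth function $G$ of $t=(t_1,\dots,t_N)$,
$$-i\partial\bar\partial\, G(t)=\sum_{j,l}(G_j\delta_{jl}-G_{jl})\,i\partial t_j\wedge\bar\partial t_l-\sum_jG_j\frac{\theta_j}{\rho_j}.\tag{1}$$

Let $\nu_\alpha$ be the volume form for which the frame $(e_a)$ is unimodular. The entries of $\omega$ in this frame are smooth functions of $z$, of the $\rho_az_a$ and of the $1/\rho_a$. Applying $e_j$ to any of these quantities, or to its conjugate, gives $O(1/\rho_j)$. Hence
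$$e_j\log(\omega^n/\nu_\alpha)=O(1/\rho_j).\tag{2}$$
The same holds for any metric $\chi_0-i\partial\bar\partial\sum b_jt_j$ of Poincaré type.

So the volume forms of these metrics are tame, as are the forms with smooth density, and tameness does not depend on the model. It does not depend on the charts either, because the vector fields $e_j$ of two charts differ by $O(\rho_j|z_j|)$.

### 1.2. Strata

Write $t_I=(t_i)_{i\in I}$. Inequalities between vectors are meant componentwise.

Fix $T_0$ large. Each point of $X\setminus D$ with $t_I>T_0$ is then close to exactly one component $Y$ of $D_I$. We denote by $N_Y$ the set of such points close to $Y$. It is open and closed in $\{t_I>T_0\}$, and $N_Y\subset N_{Y'}$ when $Y\subset Y'$. Any polydisc containing a point of $N_Y$ meets $Y$.

Let $d(\cdot,\cdot)$ be the distance of $\omega$. Two points of the same $U_\alpha$ satisfy
$$d(z,w)\le C(1+|t(z)-t(w)|).\tag{3}$$
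If $z$ and $w$ lie in polydiscs $V_\alpha$ and $V_{\alpha'}$ that both meet $Y$, then
$$d(z,w)\le C\Big(1+|t_I(z)-t_I(w)|+\sum_{l\notin I}\big(t_l(z)+t_l(w)\big)\Big).\tag{4}$$
Indeed, $Y$ is connected, so the two polydiscs are linked by a chain of polydiscs overlapping along $Y$. In each overlap choose a point with $t_I=t_I(z)+O(1)$ and with the other $t_l$ bounded, and apply (3).

### 1.3. The perturbed equation

Let $\mu=e^f\omega^n$ be as in Theorem 1, and let $0<\varepsilon\le1$. By [CY, K, TY] (see [A, §3.1]), there is $v\in C_b^\infty$ such that $\varphi=-\sum t_j+v$ defines a metric of Poincaré type with
$$\omega_\varphi^n=e^{F}\omega^n,\qquad F=f+\varepsilon v,\qquad |F|\le2\sup|f|.\tag{5}$$
Since $\varphi$ is bounded above, it extends to an $\omega_0$-plurisubharmonic function on $X$. Set
$$S=\max\Big(S_0,\ \sup_{d(z,z')\le1}|\varphi(z)-\varphi(z')|\Big).$$
This number is finite, and $|\varphi(z)-\varphi(z')|\le S(1+d(z,z'))$ for all $z,z'$. Parts 2 to 4 prove the following.

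**Proposition 1.1.** *If $S_0$ is large enough, depending only on $X,D,\omega_0$ and $f$, then $S=S_0$ for every $\varepsilon$.*

Throughout, $C$ and $c$ denote positive constants independent of $\varepsilon$, $S$ and $S_0$. We take $S_0$ as large as needed without further comment. Estimates written $o(S)$ are uniform in $\varepsilon$. We put
$$\delta=S^{-n},\qquad m=2n+6,\qquad T=4m\log S,\qquad\text{so that } e^{T}=S^{4m}.$$

## 2. Estimates in terms of $S$

### 2.1. A lower bound for the slopes

**Lemma 2.1.** *Let $z,z'\in V_\alpha\setminus D$ differ only in the coordinate $z_j$, with $|z'_j|\le|z_j|$. Then*
$$\varphi(z')\le\varphi(z)+CS-\delta\,\big(t_j(z')-t_j(z)\big).$$

*Proof.* Let $y$, with $|y|\le1$, be quasi-coordinates for the remaining $n-1$ variables, centred at those of $z$. For $\eta>0$, consider
$$\varphi+\phi_\alpha+\delta t_j-C'S|y|^2+\eta\log|\zeta|^2$$
on the set where the $j$-th coordinate $\zeta$ satisfies $0<|\zeta|\le|z_j|$. This function tends to $-\infty$ as $\zeta\to0$. If $C'$ is large, its maximum is not on $|y|=1$.

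At an interior maximum we would have $\omega_\varphi\le-\delta\, i\partial\bar\partial t_j+C'S\,i\partial\bar\partial|y|^2$. Hadamard's inequality would then give $e^F\le C\delta S^{n-1}=C/S$, contradicting (5). So the maximum lies on $|\zeta|=|z_j|$, where $\varphi\le\varphi(z)+CS$. Let $\eta\to0$. $\square$

### 2.2. A strictly plurisubharmonic function near $\varphi$

**Lemma 2.2.** *There is a smooth function $\psi$ on $X\setminus D$ with $|\psi-\varphi|\le S^m$ and $\omega_\psi\ge S^{-m}\omega$.*

*Proof.* Let $z\in X\setminus D$, and let $s\in\mathbb R^N$ satisfy $s\le t(z)$. Put $I=\{i:s_i>T_0\}$, and let $Y\subset D_I$ be the stratum with $z\in N_Y$. Define
$$h_z(s)=-\sup\{\varphi(w):w\in N_Y,\ t_I(w)\ge s_I\}.$$
This function is nondecreasing in $s$, and it does not depend on $s_j$ while $s_j\le T_0$. For $s\le t(z)-1$ it is locally constant in $z$.

Put $s_j^+=\max(s_j,T_0)$. Call a point of a polydisc $V_\alpha$ meeting $Y$ a *corner point* if $t=s^++O(1)$ there. By (4), any two corner points are at bounded distance. Some corner point is admissible in the supremum. Conversely, any admissible $w$ can be moved outwards, one coordinate at a time, to a corner point $w^\circ$. Lemma 2.1 then gives
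$$\varphi(w)\le\varphi(w^\circ)+CS-\delta\sum_{i\in I}(t_i(w)-s_i).$$
Hence $h_z(s)=-\varphi(w^\circ)+O(S)$ for every corner point $w^\circ$. Choosing corner points in a polydisc containing $z$ and using (3), we obtain
$$|h_z(s)+\varphi(z)|\le CS(1+|t(z)-s^+|),\qquad |h_z(s)-h_z(s')|\le CS(1+|s-s'|).$$
The displayed inequality for $\varphi(w)$ also gives, with $\mathbf 1_j$ the $j$-th basis vector,
$$h_z(s+L\mathbf 1_j)-h_z(s)\ge\delta L-CS\qquad(s_j>T_0,\ L\ge0).$$

Let $R=S^{2n+4}$, and let $\varkappa$ be a smooth probability density supported in $(1,2)^N$. Set
$$H(z)=\int h_z\big(t(z)-Rx\big)\,\varkappa(x)\,dx .$$
Locally, $H$ is a smooth function of $t$. By the properties of $h_z$,
$$0\le H_j\le CS,\qquad |H_{jl}|\le CS/R,\qquad H_j=0\ \text{ where }t_j\le R,\qquad |H+\varphi|\le CSR.$$
Where $t_j\ge3R$, a difference quotient with step $L=S^{n+2}$ gives
$$H_j\ge\delta-CS/L-CSL/R\ge\delta/2 .$$

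Take a smooth concave function $q$ with $q(x)=x$ for $x\le3R$ and $q$ constant for $x\ge4R$. Define $\psi=-G$, where $G=H+\delta\sum q(t_j)$. Then $G_j\ge\delta/2$ everywhere, and $(G_{jl})\le\frac\delta4\,\mathrm{Id}$. The last term of (1) is at least $-(\delta+CSe^{-R})\,\omega_0$. Therefore
$$\omega_\psi\ge\tfrac12\omega_0+\tfrac\delta4\sum\gamma_j\ge S^{-m}\omega .$$
Finally $|\psi-\varphi|\le CSR\le S^m$. $\square$

### 2.3. Laplacian and gradient

**Lemma 2.3.** *We have $\omega_\varphi\le\exp(S^{3m})\,\omega$ and $|d\varphi|_\omega\le\exp(S^{3m})$.*

*Proof.* We have $\Delta_\omega F=\Delta_\omega f+\varepsilon(\operatorname{tr}_\omega\omega_\varphi-n)\ge-C$, and the curvature of $\omega$ is bounded. The Aubin–Yau inequality [Y] thus gives
$$\Delta_{\omega_\varphi}\log\operatorname{tr}_\omega\omega_\varphi\ge-C_0\operatorname{tr}_{\omega_\varphi}\omega .$$
Put $A=(C_0+2)S^m$. For small $\eta>0$, the function $\log\operatorname{tr}_\omega\omega_\varphi-A(\varphi-\psi)-\eta\sum t_j$ attains its maximum. At that point $\operatorname{tr}_{\omega_\varphi}\omega\le nA$, by Lemma 2.2. Hence $\operatorname{tr}_\omega\omega_\varphi\le CA^{n-1}$ there, by (5).

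Letting $\eta\to0$, we get $\operatorname{tr}_\omega\omega_\varphi\le\exp(CS^{2m})$ everywhere. The gradient bound follows from the interior estimate for $\Delta_\omega$ on quasi-coordinate balls, where $\varphi$ has oscillation at most $CS$. $\square$

### 2.4. Moving a point along a normal disc

**Lemma 2.4.** *Let $w\in V_\alpha\setminus D$. Suppose that $t_j(w)\ge T-2$, that $s\ge T-2$, and that $s-t_j(w)$ is bounded. Then there is a point $\tilde w$, differing from $w$ only in $z_j$, such that*
$$|t(\tilde w)-t(w)-(s-t_j(w))\mathbf 1_j|\le S^{-2},\qquad \varphi(\tilde w)\ge\varphi(w)-CS\,(s-t_j(w))^+-1 .$$

*Proof.* Let $M(x)$ be the maximum of $\varphi+\phi_\alpha$ on the circle $|z_j|^2=e^x$, the other coordinates being those of $w$. The function $M$ is convex and nondecreasing. Put $x_0=\log|w_j|^2$. Since $M(x_0/2)-M(x_0)\le CS$, the slope of $M$ to the left of $x_0$ is at most $CS/\rho_j(w)$.

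Take for $\tilde w$ a maximum point on the circle $x=x_0+\rho_j(w)-e^s$. All smooth functions on $X$ vary by $O(\exp(-ce^T))$ between $w$ and $\tilde w$. Both claims follow. $\square$

## 3. Oscillation along the strata

For a stratum $Y\subset D_I$, put
$$\mathcal D_Y=\{(w,z)\in N_Y\times N_Y:\ t_i(z)\ge T\ \text{ and }\ |t_i(w)-t_i(z)|\le1\ \text{ for all }i\in I\},$$
$$P_I(w,z)=S^2\,|t_I(w)-t_I(z)|^2 .$$

**Proposition 3.1.** *On $\mathcal D_Y$,*
$$\varphi(w)-\varphi(z)\le C\log S+C\sum_{l\notin I}t_l(z)+2P_I(w,z).$$

### 3.1. A two-point function

Let $A\ge1$ be a constant to be fixed in §3.2. Given $A$, take $\lambda$ so large that $\pm A\sum_l\theta_l/(\lambda+\rho_l)\le\omega_0/8$, and likewise for every partial sum. Put
$$\beta=S^{-m},\qquad \Xi_I=-\sum_{l\notin I}\big(t_l+A\log(\lambda+\rho_l)\big).$$
We prove by induction on $|I|$ that
$$(1-\beta)\big(\varphi(w)-\varphi(z)\big)+\Xi_I(z)-P_I(w,z)\le C\log S\quad\text{on }\mathcal D_Y.\tag{6}$$
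This implies the proposition.

For $0<\eta\le1$, consider
$$\Phi(w,z)=(1-\beta)\varphi(w)+\beta\psi(z)-\varphi(z)+\Xi_I(z)-P_I(w,z)-\eta\sum_{i\in I}t_i(z).$$
Apart from the term in $\eta$, it differs from the left side of (6) by at most $1$. Since $\varphi+\sum t_j$ is bounded, $\Phi$ attains its maximum on $\mathcal D_Y$, at a point that we call $(w,z)$. It suffices to bound $\Phi(w,z)$ by $C\log S$, uniformly in $\eta$.

Suppose first that $t_i(z)\le T+1$ for some $i\in I$. Then $(w,z)\in\mathcal D_{Y'}$, where $Y'\subset D_{I\setminus i}$ contains $Y$. Moreover $P_I\ge P_{I\setminus i}$ and $\Xi_I(z)\le\Xi_{I\setminus i}(z)+CT$. The induction hypothesis gives the bound. From now on we assume $t_I(z)>T+1$.

The point $w$ maximizes $(1-\beta)\varphi-P_I(\cdot,z)$. Put $\Delta=|t_I(w)-t_I(z)|$. Lemma 2.4, applied once for each $i\in I$, gives a competitor $\tilde w$ with $t_I(\tilde w)=t_I(z)+O(S^{-2})$ and $\varphi(\tilde w)\ge\varphi(w)-CS\Delta-C$. Hence $S^2\Delta^2\le CS\Delta+C$, that is,
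$$|t_I(w)-t_I(z)|\le C/S.\tag{7}$$
In particular $(w,z)$ is an interior point of $\mathcal D_Y$. By maximality, for each fixed $L$,
$$\varphi(w')\le\varphi(w)+C_L\quad\text{whenever }w'\in N_Y\text{ and }|t_I(w')-t_I(z)|\le L/S.\tag{8}$$

Choose polydiscs $V_\alpha\ni z$ and $V_{\alpha'}\ni w$, and put $a_i=\rho_i(w)/\rho_i(z)$. Define a holomorphic map $x\mapsto\Gamma(x)$, from the chart of $z$ to the chart of $w$, by
$$\log\Gamma(x)_i=\log w_i+a_i(\log x_i-\log z_i)\qquad(i\in I),$$
the other coordinates of $\Gamma(x)$ being those of $w$. We use it where $|\log x_i-\log z_i|\le\rho_i(z)/S$, on the universal cover of the variables $x_i$. It sends $z$ to $w$, and $e_i(z)$ to $e_i(w)$ for $i\in I$.

We have $\rho_i\circ\Gamma-a_i\rho_i=g_i\circ\Gamma-a_ig_i+\text{const}$, and this function vanishes at $z$. So $t_i\circ\Gamma-t_i-\log a_i$ is $O(e^{-T})$, together with its differential and its complex Hessian. It follows that
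$$\big|i\partial\bar\partial\,P_I(\Gamma(x),x)\big|_\omega\le CS^2e^{-T}.$$
Also $\Gamma^*\omega_0\le Ce^{-T}\omega$.

Put $B(x)=\Phi(\Gamma(x),x)+\varphi(x)$. Then $\varphi-B$ has its minimum at $z$. The term $\beta\omega_\psi\ge S^{-2m}\omega$ absorbs the two errors above, and (1) gives
$$\omega_B\ge(1-\beta)\,\Gamma^*\omega_\varphi+\Theta+\tfrac12S^{-2m}\omega,\qquad \Theta=\tfrac12\omega_0+\sum_{l\notin I}\Big(1+\frac{A\rho_l^2}{(\lambda+\rho_l)^2}\Big)\gamma_l.\tag{9}$$

### 3.2. The maximum is not in a cusp of $Y$

We claim that, for $A$ large, $\rho_l(z)\le\lambda$ for all $l\notin I$. In either chart, let $\Pi$ be the span of the $e_a$ with $a\notin I$.

Vary $w$ with the coordinates $w_i$, $i\in I$, fixed. Along this slice, $i\partial\bar\partial P_I\le CS^2e^{-T}\omega_0$. Maximality therefore gives $\omega_\varphi(w)|_\Pi\le C\omega|_\Pi$. The determinant of a positive Hermitian matrix is at most the product of those of its diagonal blocks. By (5), the block of $\omega_\varphi(w)$ in the $e_i$, $i\in I$, thus has determinant at least $c$.

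At $z$ we have $\omega_\varphi\ge(1-\beta)\Gamma^*\omega_\varphi+\Theta$. The form $\Gamma^*\omega_\varphi$ vanishes on $\Pi$, and its block in the $e_i$ is the one just estimated. Hence
$$e^{F(z)}\ge c\,\det\big(\Theta|_\Pi\big).$$
Now $\Theta|_\Pi\ge c\,\omega|_\Pi$. If $\rho_l(z)>\lambda$ for some $l\notin I$, then $\Theta|_\Pi\ge c\,\omega|_\Pi+\frac A4\gamma_l$, and $\gamma_l(e_l,\bar e_l)\ge\frac12$. This gives $e^{F(z)}\ge cA$, with $c$ independent of $A$ and $\lambda$. We fix $A$ so that this contradicts (5). The constants below may depend on $A$ and $\lambda$.

### 3.3. The maximum in the compact part of $Y$

We use a standard fact [H, Theorem 4.4.5, with the compactness of families of plurisubharmonic functions]. Let $\mathcal K$ be a compact subset of an open polydisc, and let $C'>0$. Then there are $c,C>0$ such that every plurisubharmonic $u\le0$ on the polydisc with $\sup_{\mathcal K}u\ge-C'$ satisfies $\int_{\mathcal K}e^{-cu}\le C$. In particular, $u\ge-C$ somewhere in any given open subset of $\mathcal K$.

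In each chart meeting $Y$, replace the coordinates $x_i$, $i\in I$, by
$$\zeta_i=\frac{S}{\rho_i(z)}\Big(\log x_i+\frac{\rho_i(z)}2\Big),$$
and call $y$ the other coordinates. For a large fixed $L$, consider the polydisc $\{|\zeta_i|<L,\ |y_a|<1/4\}$. By (8), $\varphi\le\varphi(w)+C$ on it. By (7), in the chart of $w$, the point $w$ has a lift with $|\zeta_i|\le L/2$.

Apply the fact above to $\varphi+\phi_\alpha-\varphi(w)-C$, along a chain of charts covering $Y$. At each step it gives a point with $|\zeta_i|<1$, lying in the next polydisc $V_\alpha$, at which $\varphi\ge\varphi(w)-C$. We arrive in the chart of $z$. If $\mathbb B$ is a ball of small fixed radius $r$ around the lift of $z$ in the coordinates $(\zeta,y)$, we obtain
$$\int_{\mathbb B}e^{c(\varphi(w)-\varphi)}\le C.\tag{10}$$

By §3.2, we can choose $r$ so that $\mathbb B$ stays away from the $D_l$, $l\notin I$. On $\mathbb B$, the metric $\omega$ then lies between $cS^{-2}$ and $C$ times the Euclidean metric. Centre the coordinates at $z$, take $\kappa=cS^{-2m-2}$, and put
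$$u=\varphi-B+\kappa|x|^2 .$$
By (9), $i\partial\bar\partial u\le\omega_\varphi$ if $c$ is small. Also $u\ge u(0)+\kappa r^2$ on $\partial\mathbb B$.

Let $\mathcal C$ be the set of points of $\mathbb B$ at which $u$ has a supporting affine function of slope less than $\kappa r$. The image $\nabla u(\mathcal C)$ contains the ball of radius $\kappa r$. On $\mathcal C$ the real Hessian of $u$ is nonnegative, so, as in [B],
$$\det D^2u\le C\,(\det u_{a\bar b})^2\le C.$$
Therefore $\mathcal C$ has measure at least $c\kappa^{2n}$.

On $\mathcal C$ we have $u\le u(0)+\kappa r^2$. On $\mathbb B$ we have $B\le B(z)+C$, by (7), (8) and $\beta|\psi-\varphi|\le1$. Hence $\varphi\le\varphi(z)+C$ on $\mathcal C$. Inserting this into (10) gives
$$\varphi(w)-\varphi(z)\le C\log S .$$
Since $\Xi_I\le0$, we conclude that $\Phi(w,z)\le C\log S$. This proves (6) and Proposition 3.1. $\square$

## 4. Oscillation across the divisor

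**Proposition 4.1.** *Let $z,z'\in V_\alpha\setminus D$ differ only in $z_j$, with $t_j(z)\ge T+1$ and $t_j(z')=t_j(z)+1$. Then $\varphi(z)-\varphi(z')\le o(S)$.*

### 4.1. A component that meets no other

Let $Y$ be the component of $D_j$ with $z\in N_Y$, and put $s=t_j(z)$. The other $t_l$ are bounded on $N_Y$. By Proposition 3.1, $\varphi\ge\varphi(z)-C\log S$ on $N_Y\cap\{t_j=s\}$.

For a constant $A'>1$, the function $\varphi+A't_j$ tends to $+\infty$ at $Y$. At an interior minimum in $N_Y\cap\{t_j\ge s\}$, we would have $\omega_\varphi\ge\frac12\omega_0+A'\gamma_j$. This contradicts (5) when $A'$ is a large constant. So the minimum lies on $\{t_j=s\}$, and $\varphi(z')\ge\varphi(z)-C\log S-A'$.

### 4.2. A component along which $\mu$ is tame

Call $(\alpha,z,z')$ a *configuration* if $z,z'\in U_\alpha\setminus D$ differ only in $z_j$, and if $t=t_j(z)$ and $t'=t_j(z')$ satisfy
$$t'\ge T+2,\qquad|t'-t-1|\le1 .$$
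Write $\rho'=e^{t'}$, and let $y$ denote the common coordinates. For every configuration, $|\varphi(z)-\varphi(z')|\le C_1S$. So $|\psi(z')-\varphi(z)|\le\tau$, where $\tau=2S^m$.

We need three auxiliary functions.

* The function $\chi_\alpha(y)\in[-1,0]$ is smooth, equal to $0$ on $V_\alpha$, and equal to $-1$ near the boundary of the polydisc of radius $1/4$ in the variables $y$.
* With $E_1(s)=E(s-3)+e^{-s/2}$ and a constant $K$ to be fixed below, $b(s)=KS\int_T^sE_1$. This function is concave, and $0\le b\le o(S)$ on $[T,\infty)$.
* The regularized maximum is
$$W=\tau\log\Big(e^{\varphi(z)/\tau}+S^{m+2}e^{-t'}e^{\psi(z')/\tau}\Big).$$

We have $0\le W-\varphi(z)\le1$. Moreover $W$ is a convex function of the two arguments $\varphi(z)$ and $\psi(z')-\tau t'$. Its partial derivatives are $1-\vartheta$ and $\vartheta$, where
$$cS^{m+2}/\rho'\le\vartheta\le CS^{m+2}/\rho'.$$

For $\eta>0$, put $P=4C_1S(t'-t-1)^2$ and
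$$\Phi=W-\varphi(z')-P-b(t')+\frac{\chi_\alpha(y)}{\rho'}-\eta\sum_lt_l(z').$$
This function attains its maximum over all configurations. We show that the maximum is at most $C\log S$ when $\eta$ is small enough, depending on $\varepsilon$. Letting $\eta\to0$ then proves the proposition.

Consider a maximizing configuration. We may assume that $\Phi\ge10$ there. Then $\varphi(z)-\varphi(z')\ge9$ and $(t'-t-1)^2\le1/2$.

Suppose that $t'\le T+3$. Apply Proposition 3.1 to the pair $(z,z')$, with $I=\{l\ne j:t_l(z')\ge T\}$. It gives $\varphi(z)-\varphi(z')\le C\log S$, as required. We now suppose that $t'>T+3$ and derive a contradiction.

*Step 1: $y$ is an interior point.* Otherwise $\chi_\alpha(y)=-1$. Choose $\alpha'$ with $z'\in V_{\alpha'}$. In that chart, let $\tilde z$ have the $j$-th coordinate of $z$ and the other coordinates of $z'$.

Coordinates defining the same component of $D$ in two charts differ by a unit. Hence
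$$d(z,\tilde z)\le C(|z_j|+|z'_j|)\le Ce^{-c\rho'}.$$
By Lemma 2.3, replacing $z$ by $\tilde z$ changes $W-P$ by at most $C\exp(S^{3m}-c\rho')$. This is less than $1/\rho'$, because $\rho'\ge S^{4m}$. So $\Phi$ is larger at the configuration $(\alpha',\tilde z,z')$, which is impossible.

*Step 2: an upper bound in the normal direction.* Vary the coordinate $z_j$ alone, with $z'$ fixed. Maximality gives
$$(1-\vartheta)\,\omega_\varphi(z)(e_j,\bar e_j)\le C_2S,\tag{11}$$
with $C_2$ independent of $K$.

*Step 3: comparison of the two metrics.* Put $a=\rho_j(z)/\rho'$. Define a holomorphic map $\Gamma$ near $z'$ by
$$\log\Gamma(x)_j=\log z_j+a(\log x_j-\log z'_j),$$
leaving the other coordinates unchanged. Then $x\mapsto\Phi(\alpha,\Gamma(x),x)$ has a local maximum at $z'$. This remains true when the concave function $b$ is replaced by its tangent line at $t'$.

As in §3.1, the function $t_j\circ\Gamma-t_j$ has differential and complex Hessian $O(1/\rho')$. So each of the following forms is $O(S/\rho')$ at $z'$:
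$$i\partial\bar\partial P,\qquad i\partial\bar\partial(\chi_\alpha/\rho_j),\qquad\Gamma^*\omega_0-\omega_0,\qquad\vartheta\tau\,\theta_j/\rho',\qquad KSE_1(t')\,\theta_j/\rho'.$$
All of them are absorbed by $\vartheta\,\omega_\psi\ge cS^2\omega/\rho'$. By the convexity of $W$ and by (1), we obtain at $z'$
$$\omega_\varphi+C\eta\,\omega\ge\mathcal H+KSE_1(t')\,\gamma_j,\qquad\mathcal H=(1-\vartheta)\,\Gamma^*\omega_\varphi.\tag{12}$$

*Step 4: volumes.* Since $\Gamma$ sends $e_j(z')$ to $e_j(z)$, (11) reads $\mathcal H(e_j,\bar e_j)\le C_2S$. The form $\gamma_j$ has rank one, and $\gamma_j(e_j,\bar e_j)\ge\frac12$. Hence
$$\big(\mathcal H+KSE_1(t')\gamma_j\big)^n\ge\Big(1+\frac{KE_1(t')}{2C_2}\Big)\mathcal H^n .$$

To bound $\mathcal H^n$ from below we use four facts.

* By (2), $\Gamma^*\omega^n=(1+O(1/\rho'))\,\omega^n$ at $z'$.
* By tameness, $|f(z)-f(z')|\le CE(t'-3)$.
* Since $\varphi(z)-\varphi(z')\ge9$, we have $v(z)-v(z')\ge1$.
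* Since $S^{m+2}\le e^{T/2}$, we have $\vartheta\le Ce^{-t'/2}$.

Together with (5), they give
$$\mathcal H^n\ge e^{\varepsilon}\big(1-C_3E_1(t')\big)\,\omega_\varphi^n(z'),$$
with $C_3$ independent of $K$.

Fix $K=4C_2C_3$. As $E_1(t')\le E_1(T)$ is small, $(1+2C_3E_1(t'))(1-C_3E_1(t'))\ge1$. So (12) yields
$$(\omega_\varphi+C\eta\,\omega)^n\ge e^\varepsilon\,\omega_\varphi^n\quad\text{at }z'.$$
For fixed $\varepsilon$, the metrics $\omega_\varphi$ and $\omega$ are uniformly equivalent. The last inequality is therefore false for small $\eta$. This proves Proposition 4.1. $\square$

### 4.3. Proof of Proposition 1.1

Let $d(z,z')\le1$. Then $|t_j(z)-t_j(z')|\le L$ for all $j$, where $L$ is a fixed integer. Put
$$I=\{i:t_i(z')\ge T+L+2\}.$$

Work in a polydisc $V_\alpha$ containing $z$. Apply Proposition 4.1 $L+1$ times in each direction $i\in I$. This gives a point $z''$ with $t_I(z'')\ge t_I(z')$ and $\varphi(z)\le\varphi(z'')+o(S)$.

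Next move $z''$ outwards by Lemma 2.4. This gives a point $w$ with $t_I(w)=t_I(z')+O(S^{-2})$ and $\varphi(z'')\le\varphi(w)+C$.

The points $w$ and $z'$ are connected within $\{t_I>T_0\}$, so they lie in the same $N_Y$. Moreover $t_l(z')\le CT$ for $l\notin I$. Proposition 3.1 gives $\varphi(w)\le\varphi(z')+C\log S$.

Altogether, $\varphi(z)-\varphi(z')\le o(S)$. For $S_0$ large, the supremum in the definition of $S$ is thus at most $S/2$. Hence $S=S_0$. $\square$

### 4.4. Proofs of Theorem 1 and Corollary 2

*Existence.* By Proposition 1.1, Lemma 2.3 and (5),
$$C^{-1}\omega\le\omega_\varphi\le C\omega,\qquad|d\varphi|_\omega\le C,$$
uniformly in $\varepsilon$. So $F$ is uniformly Lipschitz. In quasi-coordinates, the $C^{2,\alpha}$ estimate for the complex Monge–Ampère equation [TWWY] and Schauder's estimates then bound all derivatives of $\varphi$ of positive order.

Fix $z_0\in X\setminus D$. Along a sequence $\varepsilon\to0$, the functions $\varphi-\varphi(z_0)$ converge smoothly on compact sets, and $\varepsilon v$ converges to a constant. The limit is the potential of a metric in $\mathcal{PM}_\Omega$. The constant is $0$ by dominated convergence, because $\int e^F\omega^n=\Omega^n=\int e^f\omega^n$.

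*Uniqueness.* A potential of Poincaré type is $O(\sum t_j)$, so it extends to an $\omega_0$-plurisubharmonic function on $X$. Its Monge–Ampère measure has full mass $\Omega^n$ on $X\setminus D$. By Dinew's theorem [D], two $\omega_0$-plurisubharmonic functions of full mass with the same Monge–Ampère measure differ by a constant. $\square$

*Proof of Corollary 2.* (a) By the $\partial\bar\partial$-lemma on $X$, there is a form $\mu$ with smooth density and mass $\Omega^n$ whose Ricci form is $\theta+2i\partial\bar\partial\sum t_j$. Theorem 1 gives existence. For two solutions, the logarithm of the ratio of their volume forms is bounded and pluriharmonic, hence constant. It vanishes because the masses agree, and uniqueness follows from Theorem 1.

(b) We use Chen's reduction [C]. The form $\chi^2$ is tame by §1.1, and it has mass $(c\,\Omega-[\chi_0])^2$. Theorem 1 gives a Poincaré type metric $\varpi'$ in the class $c\,\Omega-[\chi_0]$ with $(\varpi')^2=\chi^2$. Then $\varpi=(\varpi'+\chi)/c$ lies in $\mathcal{PM}_\Omega$ and solves the equation. $\square$

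## 5. Counterexamples at a crossing

### 5.1. Nested perturbations

**Lemma 5.1.** *Let $p^0=(1,\dots,1),\,p^1,\dots,p^q$ be points of $(0,\infty)^k$ with $|p^{a+1}_i/p^a_i-1|\le\eta\le1/2$ for all $a,i$. Then there is $G\in C^\infty(\mathbb R^k)$ with the following properties:*

1. *$G-\sum x_i$ has compact support.*
2. *$\nabla G=p^q$ near $0$.*
3. *At each point there is an index $a$ such that $|G_i/p^a_i-1|\le C\eta$ for all $i$, where $C$ depends only on $k$.*

*Proof.* Let $\chi$ be a cut-off function equal to $1$ on $[-1,1]^k$ and supported in $(-2,2)^k$. Put
$$G(x)=\sum_ix_i+\sum_{a=0}^{q-1}\big((p^{a+1}-p^a)\cdot x\big)\,\chi_a(x),\qquad\chi_a(x)=\chi(8^ap^a_1x_1,\dots,8^ap^a_kx_k).$$
The support of $\chi_{a+1}$ lies in the interior of $\{\chi_a=1\}$. This gives the first two properties.

Near a given point, let $a$ be the last index whose term is not identically zero, or $a=0$ if there is none. Then
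$$G=p^a\cdot x+\big((p^{a+1}-p^a)\cdot x\big)\chi_a .$$
On the support of $\chi_a$ we have $8^a|(p^{a+1}-p^a)\cdot x|\le2k\eta$. Differentiating gives the third property. $\square$

### 5.2. Proof of Theorem 3

If $D$ is smooth, Theorem 1 imposes no tameness condition, and the map is bijective.

Otherwise, let $Y\subset D_I$ be a stratum of maximal codimension $k\ge2$. It meets no other component of $D$. For each large integer $\nu$, let $G^\nu$ be given by Lemma 5.1, with
$$p^a=\big((1+1/\nu)^a,\,(1+1/\nu)^{-a},\,1,\dots,1\big),\qquad q=\nu^2 .$$
Then $\prod_iG^\nu_i=1+O(1/\nu)$ everywhere, while $G^\nu_1(0)\to\infty$.

For $c_\nu\gg R_\nu\gg1$, define on $N_Y$
$$b_\nu=R_\nu\,\Big(G^\nu-\sum x_i\Big)\Big(\frac{t_I-c_\nu(1,\dots,1)}{R_\nu}\Big).$$
This function has compact support in $X\setminus D$. Fix $\nu$, and let $R_\nu$ and $c_\nu/R_\nu$ tend to infinity. By (1), on the support of $b_\nu$,
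$$\omega-i\partial\bar\partial b_\nu=\omega+\sum_{i\in I}(G^\nu_i-1)\,\gamma_i+o(1)$$
in every $C^r$ norm. In the frame $(e_a)$, the matrix of $\omega$ is asymptotically block diagonal, with the identity as its $I$-block. So the logarithm of the volume ratio is $\log\prod_iG^\nu_i+o(1)$, and its derivatives of positive order tend to $0$.

We can therefore choose $R_\nu$ and $c_\nu$ so that the supports are disjoint and tend to infinity, and so that
$$\varphi=-\sum_jt_j-\sum_\nu b_\nu$$
defines a Kähler metric $\omega_\varphi$ with the following properties:

* We have $\omega_\varphi^n=e^f\omega^n$, where $f$ has $C^\nu$ norm at most $C/\nu$ on the support of $b_\nu$, and $f=0$ off these supports.
* The function $\operatorname{tr}_\omega\omega_\varphi$ is unbounded.

Thus $f\in C_b^\infty$, and $f$ tends to $0$ at infinity with all its derivatives. Each $b_\nu$ has compact support, so $\int e^f\omega^n=\Omega^n$.

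The function $\sum_It_i+\sum_\nu b_\nu$ is increasing in each $t_i$, so $\varphi$ is bounded above. Hence $\varphi$ is $\omega_0$-plurisubharmonic on $X$, with full mass. By Dinew's theorem, a metric in $\mathcal{PM}_\Omega$ with volume form $e^f\omega^n$ would equal $\omega_\varphi$. But $\omega_\varphi$ is not uniformly equivalent to $\omega$. $\square$

### 5.3. Failure of the Chen–Cheng estimate

On a compact manifold, bounds on the entropy and on the scalar curvature make a Kähler metric uniformly equivalent to the reference metric [CC]. This is false at a crossing.

**Proposition 5.2.** *Let $\omega_{KE}$ be the product of the complete hyperbolic metrics on two once-punctured curves of positive genus. There are compactly supported functions $u_\nu$ such that the metrics $\omega_\nu=\omega_{KE}+i\partial\bar\partial u_\nu$ satisfy:*

* *their scalar curvatures converge uniformly to that of $\omega_{KE}$;*
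* *their entropies $\int\log(\omega_\nu^2/\omega_{KE}^2)\,\omega_\nu^2$ tend to $0$;*
* *$\sup\operatorname{tr}_{\omega_{KE}}\omega_\nu\to\infty$.*

*Proof.* Near the crossing, after normalization, $\omega_{KE}=\gamma_1+\gamma_2$ with $t_i=\log(-\log|z_i|^2)$ in suitable coordinates. Take $u_\nu=-b_\nu$ as above, but choose the points $p^a$ on the curve $1/p_1+1/p_2=2$, with $p_1^a=(1+1/\nu)^a$.

As $R_\nu\to\infty$, we have $\omega_\nu=G^\nu_1\gamma_1+G^\nu_2\gamma_2+o(1)$ and $\operatorname{Ric}(\omega_\nu)=-2\gamma_1-2\gamma_2+o(1)$. So for $R_\nu$ large,
$$\operatorname{tr}_{\omega_\nu}\operatorname{Ric}(\omega_\nu)=-4+O(1/\nu).$$
Now let $c_\nu\to\infty$. The volume of the support of $u_\nu$ tends to $0$, while the bounds on the volume ratio do not change. So the entropy can be made arbitrarily small. $\square$

## 6. Asymptotics: proof of Theorem 4

The solution $\varphi$ is Lipschitz for $\omega$. It satisfies Lemma 2.1 with $S=S_0$, by passage to the limit. By (3) and (4), any sequence $R\to\infty$ has a subsequence along which all the limits $h_Y$ exist, locally uniformly. They are Lipschitz, their partial derivatives are bounded below by a positive constant, and they satisfy the stated boundary conditions. It remains to check the equation and to prove uniqueness.

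### 6.1. The equation

Fix $Y\subset D_I$ with $I\neq\emptyset$. Theorem 1, applied on $Y$, gives a Poincaré type metric $\omega_Y=\omega_0|_Y+i\partial\bar\partial\varphi_Y$ with $m_Y\,\omega_Y^d=\mu_Y$. When $d=0$, take $\varphi_Y=0$. Using the polydiscs and a partition of unity, extend $\varphi_Y$ to a function $\tilde\varphi$ near $Y$ that is smooth off $\bigcup_{l\notin I}D_l$ and is $O(1+\sum_{l\notin I}t_l)$.

Let $\Psi$ be smooth, and suppose that $h_Y-\Psi$ has a strict local minimum at $s^0\in(0,\infty)^I$. Then $\Psi_i(s^0)>0$ for all $i$. For small $\eta>0$, maximize
$$\varphi+R\,\Psi(t_I/R)-\tilde\varphi-\eta\sum_{l\notin I}\rho_l$$
over the points of $N_Y$ for which $t_I/R$ lies in a small closed ball around $s^0$. On this set,
$$\varphi=-R\,h_Y(t_I/R)+o(R)+O\Big(\sum_{l\notin I}t_l\Big).$$
So at the maximum, $t_I/R\to s^0$.

Compare the maximum point with a point that has the same $t_I$ up to $O(1)$ and bounded $t_l$. This gives $\eta\sum\rho_l\le C(1+\sum t_l)$, the sums being over $l\notin I$. Hence, along a subsequence, the maximum points converge to a point of $Y$ lying on no other component of $D$.

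At the maximum points, (1) gives
$$\omega_\varphi\le\sum_{i\in I}\Psi_i(s^0)\,\gamma_i+\omega_{\tilde\varphi}+\eta\sum_{l\notin I}\theta_l+o(1)\,\omega .$$
In the frame $(e_a)$, the right side converges to a block diagonal matrix. Its blocks are $\operatorname{diag}(\Psi_i(s^0))$ and $\omega_Y+\eta\sum\theta_l|_Y$. Taking determinants, we get
$$m_Y\,\omega_Y^d\le(1+C\eta)^d\prod_i\Psi_i(s^0)\;\omega_Y^d .$$
Letting $\eta\to0$ gives $\prod_i\Psi_i(s^0)\ge m_Y$.

At a strict local maximum of $h_Y-\Psi$, we minimize the same function with $\eta$ replaced by $-\eta$. This gives $\prod_i\Psi_i(s^0)\le m_Y$. So $h_Y$ is a viscosity solution.

### 6.2. Uniqueness

By induction on $|I|$, it suffices to compare two solutions $h$ and $h'$ that agree on the boundary of the orthant. Both are nonnegative. Fix $L>0$ and $\eta>0$, and suppose that
$$h(s)-(1+\eta)h'(s)-\frac{\eta}{L-\sum s_i}$$
has a positive supremum on the simplex $\{s\ge0,\ \sum s_i<L\}$. The supremum is then attained only at interior points.

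Doubling the variables [CIL] produces vectors $p$ and $p'$ with positive entries such that
$$\prod p_i\le m_Y\le\prod p'_i,\qquad p\ge(1+\eta)\,p'.$$
This is impossible. Letting $\eta\to0$, we get $h\le h'$ on the simplex. Since $L$ is arbitrary and the roles are symmetric, $h=h'$.

The subsequential limits therefore coincide, and Theorem 4 is proved. $\square$

The two formulas in the introduction have the required boundary values. The second is $C^1$ in the open quadrant, with gradient on the hyperbola $p_1p_2=m_Y$. The first is convex, and its subgradients along the crease lie on a chord of that hyperbola, where $p_1p_2\ge m_Y$. Both are thus viscosity solutions, and they equal $h_Y$ by uniqueness.
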